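\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[Rational homology ball fillings via planar open books]{Rational homology ball fillings of Seifert fibered spaces via planar open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre, Ozbagci, and Tosun that determines which contact structures on small Seifert fibered spaces with $e_0\leq -3$ are symplectically filled by rational homology balls. The original proof splits fillings along mixed tori and then quotes the classification of Bhupal and Stipsicz. We replace both steps by one orthogonality relation among the vanishing cycles of a planar Lefschetz fibration.
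\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown removes a configuration of spheres from a $4$-manifold and glues in a rational homology ball \cite{FS, SSW}. To do this symplectically, one needs the ball to fill a contact structure on the boundary, and such fillings are rare. Bhupal and Stipsicz \cite{BS} found all the star-shaped resolution graphs whose Milnor fillable contact structure has one. Etnyre, Ozbagci, and Tosun \cite{EOT} then considered arbitrary contact structures on small Seifert fibered spaces, and their first main theorem is a complete answer when $e_0\leq -3$. This article gives a simpler proof of that theorem.

\subsection{The classification}
Throughout, $Y=Y(e_0;r_1,r_2,r_3)$ is a small Seifert fibered space with $r_i\in(0,1)\cap\Q$ and $e_0\leq -3$. It bounds the plumbing $X$ of disk bundles over spheres along a star-shaped graph $\Gamma$ with three legs. The center has weight $e_0$, and the weights on the $i$th leg, all at most $-2$, come from the continued fraction of $-1/r_i$. The graph is determined by $Y$. Since $X$ is negative definite, $Y$ is a singularity link and carries the Milnor fillable contact structure $\xi_{can}$.

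We record $\Gamma$ by the absolute values of its weights, starting with the center and reading each leg outward, and we write $2^q$ for a string of $q$ twos. For $p,q,r\geq 0$, set
\begin{align*}
\mathcal{W}_{p,q,r}&=\bigl(4;\ [2^q,p+3],\ [2^p,r+3],\ [2^r,q+3]\bigr),\\
\mathcal{N}_{p,q,r}&=\bigl(3;\ [2^q,3,2^{p-1},r+3],\ [2^r,q+4],\ [p+2]\bigr)\qquad (p\geq 1),\\
\mathcal{N}_{0,q,r}&=\bigl(3;\ [2^q,r+4],\ [2^r,q+4],\ [2]\bigr).
\end{align*}
These form the families $\mathcal{W}$ and $\mathcal{N}$ of \cite{SSW}, and they describe the members with $e_0\leq-3$ of the set called $\mathcal{QHB}$ in \cite{EOT}.\footnote{In the figure of \cite{EOT}, the weight $-(q+4)$ of $\mathcal{N}_{0,q,r}$ is printed as $-(q+3)$. This is a misprint: for $q=r=0$ it would give $|H_1(Y)|=46$, which is not a square. Compare \cite[Figure~1]{EMV}.}

\begin{theorem}[Etnyre-Ozbagci-Tosun 2024, \cite{EOT}]\label{main}
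Let $\xi$ be a contact structure on $Y=Y(e_0;r_1,r_2,r_3)$, where $e_0\leq -3$. There is a rational homology ball that symplectically fills $(Y,\xi)$ if and only if $\Gamma\in\mathcal{W}\cup\mathcal{N}$ and $\xi$ is contactomorphic to $\xi_{can}$.
\end{theorem}

Fillings may be taken to be weak or strong. The proof is completed in Section~\ref{sec:can}. The results of \cite{EOT} for $e_0\geq -2$ are not considered here.

\subsection{Earlier proofs}
The obstruction in \cite{EOT} has two unrelated parts. A non-canonical structure is shown, in four cases, to contain a mixed torus, and the filling is split along it using the theorem of Christian and Menke \cite{CM}. The canonical structure is handled by quoting \cite{BS}, which combines the classification of lattice embeddings in \cite{SSW} with an analysis of symplectic curve configurations. Beke \cite{Beke} has shortened the latter analysis using incidence matrices, again starting from the classification in \cite{SSW}. Gompf's $\theta$-invariant gives another way to exclude non-canonical structures \cite{EOT, BO26}, but that argument needs $\theta(\xi_{can})\geq -2$.

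We use none of these results. As in \cite{EOT}, we take as known the list of tight contact structures on $Y$ and the examples that give the ``if'' direction. Beyond these, the one deep input is Wendl's theorem on planar open books. It turns a rational homology ball filling into a monodromy factorization whose curves are a basis for the homology of the page. This basis is orthogonal for a form that can be read from $\Gamma$ (Lemma~\ref{key}). One application of this fact excludes all non-canonical structures. A second shows that in the canonical case any two of the curves cross, and counting then produces $\mathcal{W}$ and $\mathcal{N}$ directly.

Several of the tools are borrowed. The open books are those of Sch\"onenberger \cite{Sch}; for $\xi_{can}$ see also \cite{GM}. The idea of constraining a filling by counting the curves that enclose given holes is due to Plamenevskaya and Van Horn-Morris \cite{PV}. For canonical structures, the identity $AA^T=CC^T$ used below goes back to de Jong and van Straten \cite{dJvS}, and Beke \cite[Section~4]{Beke} uses the resulting orthonormality to compute the square of the canonical class. The positivity in Lemma~\ref{positive} is classical and is used in \cite{EOT} to compare $\theta$-invariants. What is new is the use of these two facts together, applied to individual pairs of vanishing cycles, and the two arguments that follow from it.

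\subsection{Outline}
Section~\ref{sec:bg} states the results we quote. Section~\ref{sec:ob} describes the open books and proves the orthogonality relation. Section~\ref{sec:inc} treats the non-canonical contact structures, and Section~\ref{sec:can} treats $\xi_{can}$.

\section{Background and preliminary results}\label{sec:bg}

This section recalls what we need about contact structures on $Y$ and about planar open books.

\subsection{Contact structures on $Y$}
Let $-a_v$ be the weight of the vertex $v$ of $\Gamma$, and let $S_v\in H_2(X)$ be the class of its sphere, oriented so that adjacent spheres meet positively. A \emph{rotation vector} is a vector $\rho=(\rho_v)$ with $|\rho_v|\leq a_v-2$ and $\rho_v\equiv a_v \pmod 2$. For each such $\rho$, a Legendrian realization of the plumbing link gives a Stein structure on $X$ with $\langle c_1,S_v\rangle=\rho_v$. Let $\xi_\rho$ be the contact structure it induces on $Y$. The two vectors $\pm(2-a_v)_v$ are called \emph{consistent}, and both give $\xi_{can}$ up to contactomorphism \cite[Theorem~8.1]{BO11}, \cite[Theorem~1.1]{BO26}.

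\begin{theorem}[Wu 2006, \cite{Wu} and Lisca-Mati\'c 1997, \cite{LM}]\label{wu}
Every tight contact structure on $Y$ is isotopic to some $\xi_\rho$. Two Stein structures on $X$ that induce isotopic contact structures have the same first Chern class.
\end{theorem}

It follows that \emph{any} Stein structure on $X$ with $c_1=\rho$ induces $\xi_\rho$. In particular, $\xi_{-\rho}$ is $\xi_\rho$ with its coorientation reversed, so the two are filled by the same manifolds.

\begin{theorem}[Stipsicz-Szab\'o-Wahl 2008, {\cite[Theorem~1.10 and Example~8.4]{SSW}}]\label{exist}
Every graph in $\mathcal{W}\cup\mathcal{N}$ is the resolution graph of a normal surface singularity that has a smoothing whose Milnor fiber is a rational homology ball.
\end{theorem}

Let $Q$ be the negative of the intersection matrix of $X$.

\begin{lemma}\label{positive}
The matrix $Q$ is invertible, and every entry of $Q^{-1}$ is positive.
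\end{lemma}
\begin{proof}
Write $Q=D(I-P)$ with $D=\operatorname{diag}(a_v)$. The matrix $P$ is nonnegative, and it is irreducible because $\Gamma$ is connected. Its row sums $\deg(v)/a_v$ are at most $1$, and are less than $1$ at the ends of the legs. So $\sum_{k\geq0} P^kD^{-1}$ converges to $Q^{-1}$ and has positive entries.
\end{proof}

\subsection{Planar open books}
Let $F$ be a compact planar surface. We call all of its boundary components \emph{holes}, and we regard one of them, $x_1$, as the outer boundary. A simple closed curve \emph{encloses} the holes that it separates from $x_1$. The holes other than $x_1$ form a basis of $H_1(F;\R)$, in which a counterclockwise curve is the sum of the holes it encloses.

A \emph{positive factorization} of a mapping class $\phi$ of $F$ expresses it as a product of right-handed Dehn twists along homologically nontrivial curves $c_1,\dots,c_m$. It determines a Lefschetz fibration, built from $F\times D^2$ by attaching $2$-handles along the $c_j$ with framing one less than the page framing. The total space is a Stein filling of the contact structure supported by $(F,\phi)$ \cite{AO, LP, Pl}. Its groups $H_2$ and $H_1$ are the kernel and cokernel of the map that sends a formal sum $\sum n_jc_j$ to its class in $H_1(F)$. By \cite[Section~2]{GGP}, the intersection form is the negative of the dot product of formal sums, and the first Chern class takes the value $\sum n_j$ on $\sum n_jc_j$.

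\begin{theorem}[Wendl 2010, \cite{We} and Niederkr\"uger-Wendl 2011, \cite{NW}]\label{wendl}
If $F$ is planar, then every minimal weak symplectic filling of the contact structure supported by $(F,\phi)$ is diffeomorphic to the Lefschetz fibration of a positive factorization of $\phi$.
\end{theorem}

Given a positive factorization, let $d(x,y)$ be the number of its curves that separate the hole $x$ from the hole $y$. Let $n(x;y,z)$ be the number that separate $x$ from both $y$ and $z$.

\begin{lemma}[cf.\ \cite{PV}]\label{count}
The numbers $d(x,y)$ and $n(x;y,z)$ depend only on $\phi$.
\end{lemma}
\begin{proof}
After all holes but $x$ and $y$ are capped off, $\phi$ becomes the $d(x,y)$th power of the Dehn twist on an annulus. Moreover, $2n(x;y,z)=d(x,y)+d(x,z)-d(y,z)$.
\end{proof}

\section{Open books and vanishing cycles}\label{sec:ob}

In this section we describe planar open books for the $\xi_\rho$ and derive the relation on which the rest of the proof rests.

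\subsection{The open books}
Attach $a_v-\deg(v)$ new leaves to each vertex $v$ of $\Gamma$. In the resulting tree $T$, the vertex $v$ has valence $a_v$. The leaves of $T$ will be the holes of the page, so we call them holes. For $i=1,2,3$, choose a hole $x_i$ attached to the last vertex of the $i$th leg, and call the remaining holes \emph{ordinary}. There are $a_v-3$ ordinary holes at the center and $a_v-2$ at every other vertex.

Orient the edges of $T$ away from $x_1$, and write $e(u)$ for the edge ending at $u$. The path from $x_1$ to $x_2$ is the \emph{main line}, and the path from the center to $x_3$ is the \emph{branch}. An ordinary hole \emph{belongs to the branch} if it is attached to a vertex of the third leg, and to the main line otherwise.

\begin{definition}\label{def:H}
Give each ordinary hole a sign, and declare $x_2$ and $x_3$ positive. To each edge $e$ of $T$ associate a set of holes $H_e$ as follows.
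\begin{itemize}
\item If $e$ ends at an ordinary hole $y$, then $H_e=\{y\}$.
\item If $e$ lies on the main line or the branch, then $H_e$ consists of all positive holes beyond $e$, together with the negative holes that belong to the same line and are attached before $e$.
\end{itemize}
\end{definition}

Let $E$ be the set of edges of $T$. Put $\epsilon_e=-1$ if $e$ ends at a negative hole and $\epsilon_e=1$ otherwise. For each vertex $v$ of $\Gamma$, set
\[
\bs_v=e(v)-\sum_{e\text{ leaving }v}\epsilon_e\,e\ \in\ \R^E.
\]
Let $C$ be the linear map that sends an edge $e$ to the sum of the holes in $H_e$. Directly from the definitions,
\begin{equation}\label{gram}
C\bs_v=0\qquad\text{and}\qquad \bs_v\cdot\bs_w=Q_{vw}.
\end{equation}

The next proposition is Sch\"onenberger's construction \cite{Sch}. We include a proof because we need to know which holes each curve encloses.

\begin{proposition}\label{openbook}
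Suppose there are $m_v$ negative holes at $v$, and let $\rho_v=2-a_v+2m_v$. Up to coorientation, $\xi_\rho$ is supported by a planar open book $(F,\phi)$ whose holes are those of $T$, where $\phi$ has a positive factorization with one curve $c_e$ for each $e\in E$, and $c_e$ encloses exactly the holes in $H_e$.
\end{proposition}

\begin{proof}
Start with the annulus with holes $x_1,x_2$ and one twist along its core, which we assign to the edge leaving $x_1$. Its Lefschetz fibration is $B^4$. We treat the vertices of $\Gamma$ in order, first along the main line and then along the third leg. When we reach $v$, the curve $c_{e(v)}$ already exists. Let $c$ be a parallel copy of it. It encloses $x$, where $x=x_3$ if $v$ is on the third leg and $x=x_2$ otherwise.

For each ordinary hole $y$ at $v$, stabilize the open book along a boundary-parallel arc. This splits a new hole $y$ off an old hole and adds a twist along a curve $c_{e(y)}$ parallel to $y$.
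\begin{itemize}
\item If $y$ is negative, split it off $x_1$, and push $c$ over the new $1$-handle so that $c$ encloses $y$.
\item If $y$ is positive, split it off $x$, and push $c$ over the new $1$-handle so that $c$ does not enclose $y$. The earlier curves that enclosed $x$ now enclose both $x$ and $y$.
\end{itemize}
At the center, make the second move once more to create $x_3$, and assign the curve parallel to $x_3$ to the first edge of the branch. Finally, add a twist along $c$ and assign it to the edge along which the current line leaves $v$. At the end of this process each $c_e$ encloses exactly $H_e$.

Stabilization does not change the total space, which is therefore $B^4$ with one $2$-handle for each $v$. Each stabilization adds a Hopf band inside a small ball, and each push replaces $c$ by its connected sum with the core of that band. The core is an unknot with page framing $-1$. So a push preserves the knot type of $c$, lowers its page framing by one, and makes the new binding component a meridian of $c$ with page framing $-1$.

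Before the pushes, $c$ is an unknot with page framing $-1$, and it is a meridian of the vertex preceding $v$, if there is one. This is clear for the first vertex. For the first vertex of the third leg, it holds because $c$ is parallel to $x_3$. In every other case $c$ is a page-parallel copy of the previous attaching circle, and it holds after sliding $c$ over that handle. These slides avoid the binding, so $x_3$ remains a meridian of the center.

There are $a_v-2$ pushes at $v$, so its handle has framing $-a_v$, and the total space is $X$. Following the slides shows that $S_v=\pm\bs_v$, and by \eqref{gram} the sign does not depend on $v$. The first Chern class takes the value $1-\sum_{e\text{ leaving }v}\epsilon_e=\rho_v$ on $\bs_v$. Theorem~\ref{wu} now identifies the contact structure as $\xi_{\pm\rho}$.
\end{proof}

\subsection{Orthogonality}
Suppose that the contact structure in Proposition~\ref{openbook} is filled by a rational homology ball. The filling is minimal, so Theorem~\ref{wendl} gives a second positive factorization of $\phi$. We call its curves \emph{cycles}, to distinguish them from the $c_e$. Since the filling is a rational homology ball, \emph{the cycles form a basis of $H_1(F;\R)$.}

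Define $\partial\colon\R^E\to\R^\Gamma$ by $(\partial\ba)_v=\ba\cdot\bs_v$. We say that $\ba$ is \emph{one-signed} if $\partial\ba\neq0$ and all nonzero entries of $\partial\ba$ have the same sign. If the hole $y\neq x_1$ is attached to $v$, then
\begin{equation}\label{leaf}
\partial e(y)=\begin{cases}-v&\text{if $y$ is positive,}\\ +v&\text{if $y$ is negative.}\end{cases}
\end{equation}

\begin{lemma}\label{key}
Let $\alpha$ and $\beta$ be distinct cycles, and let $\ba,\bb\in\R^E$ be one-signed vectors with $C\ba=\pm\alpha$ and $C\bb=\pm\beta$. Then $\ba\cdot\bb\neq0$.
\end{lemma}

\begin{proof}
Let $A$ be the invertible matrix whose columns are the cycles. By Lemma~\ref{count}, the matrices $AA^T$ and $CC^T$ both have $(y,z)$ entry $n(x_1;y,z)$. Call this common matrix $M$. Then $A^TM^{-1}A=I$, so $\alpha^TM^{-1}\beta=0$.

Since $M$ is invertible, $C$ is onto. Since $T$ is a tree, $|E|=|\Gamma|+\dim H_1(F;\R)$. So by \eqref{gram} the $\bs_v$ are a basis of $\ker C$, and $\partial\partial^T=Q$. The orthogonal projections of $\R^E$ onto $(\ker C)^\perp$ and $\ker C$ are therefore $C^TM^{-1}C$ and $\partial^TQ^{-1}\partial$. Their sum is the identity, so
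\[
\ba\cdot\bb=\pm\alpha^TM^{-1}\beta+(\partial\ba)^TQ^{-1}(\partial\bb)=(\partial\ba)^TQ^{-1}(\partial\bb).
\]
The right-hand side is nonzero by Lemma~\ref{positive}.
\end{proof}

\section{Inconsistent contact structures}\label{sec:inc}

In this section we exclude every contact structure other than $\xi_{can}$.

\begin{proposition}\label{inconsistent}
If $\rho$ is not consistent, then no rational homology ball symplectically fills $(Y,\xi_\rho)$.
\end{proposition}

\begin{proof}
Suppose there is such a filling. Let $v_0$ be the center. Since $a_{v_0}\geq3$, after replacing $\rho$ by $-\rho$ if necessary we have $\rho_{v_0}\neq a_{v_0}-2$. Then $\rho$ arises from a choice of signs as in Proposition~\ref{openbook}, and some hole is negative. Number the legs so that the set $K$ of negative holes belonging to the main line is nonempty.

We claim that \emph{no cycle encloses both a hole $y\in K$ and a hole $z\notin K$ without enclosing $x_2$.} We may assume $z\neq x_1,x_2$. Such a cycle would be counted by both $n(x_1;y,z)$ and $n(x_2;y,z)$, so by Lemma~\ref{count} it suffices to show that one of these numbers is zero for the curves $c_e$. If no $c_e$ encloses both $y$ and $z$, then $n(x_1;y,z)=0$. Otherwise, any $c_e$ enclosing both comes from an edge of the main line, with $y$ attached before it and $z$ a positive hole beyond it. The curves of the later edges of the main line enclose $y$, and those of the earlier edges enclose $z$. The curves of the main line are exactly those that enclose $x_2$, so $n(x_2;y,z)=0$. This proves the claim.

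Fix $y\in K$. The curves $c_{e(y)}$ and $c_{e(x_3)}$ show that $n(y;x_1,x_2)$ and $n(x_3;x_1,x_2)$ are positive. Hence some cycle $\alpha$ encloses $y$ but not $x_2$, and some cycle $\beta$ encloses $x_3$ but not $x_2$. By the claim, $\alpha$ encloses only holes in $K$, and $\beta$ encloses no hole in $K$.

Let $B_+$ be the set of positive ordinary holes enclosed by $\beta$, and let $B_-$ be the set of negative holes of the branch that are not enclosed by $\beta$. Put
\[
\ba=\sum_{z\text{ enclosed by }\alpha}e(z),\qquad
\bb=e(x_3)+\sum_{z\in B_+}e(z)-\sum_{z\in B_-}e(z).
\]
Then $C\ba=\alpha$. Since $c_{e(x_3)}$ encloses exactly $x_3$ and the negative holes of the branch, $C\bb=\beta$. By \eqref{leaf}, each term of $\ba$ contributes positively to $\partial\ba$, and each term of $\bb$ contributes negatively to $\partial\bb$. So both vectors are one-signed. They have no edge in common, which contradicts Lemma~\ref{key}.
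\end{proof}

\section{The canonical contact structure}\label{sec:can}

In this section we assume that $\xi_{can}$ is filled by a rational homology ball and determine $\Gamma$. Take all signs positive. Then $H_e$ is the set of holes beyond $e$, so $d(y,z)$ is the distance from $y$ to $z$ in $T$.

\subsection{Crossing of cycles}
A cycle divides the holes into two nonempty sets, which we call its \emph{sides}.

\begin{lemma}\label{cross}
If $\alpha$ and $\beta$ are distinct cycles, then each side of $\alpha$ meets each side of $\beta$.
\end{lemma}

\begin{proof}
Put $\bff_y=e(y)$ for $y\neq x_1$, and let $\bff_{x_1}$ be minus the edge leaving $x_1$. In both cases $\partial\bff_y=-v$, where $y$ is attached to $v$. Moreover, the $C\bff_y$ sum to zero. So the sum of the $\bff_y$ over either side of a cycle is one-signed, and $C$ maps it to that cycle up to sign. Disjoint sides would give orthogonal sums, contradicting Lemma~\ref{key}.
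\end{proof}

Let $\ell_i\geq2$ be the distance in $T$ from the center to $x_i$. For $i=1,2,3$, let $Z_i$ be the set of cycles that separate $x_i$ from the other two of $x_1,x_2,x_3$. By Lemma~\ref{count}, $|Z_i|=\ell_i$. Let $Z_0$ be the set of remaining cycles.

The \emph{inside} of a cycle is its side containing at most one of $x_1,x_2,x_3$. For a hole $y$, let $\hat y$ be the set of cycles that have $y$ inside, and put $y_i=\hat y\cap Z_i$. Then $\hat x_i=Z_i$, and
\begin{equation}\label{dist}
d(y,z)=|\hat y|+|\hat z|-2|\hat y\cap\hat z|.
\end{equation}
An ordinary hole has \emph{depth $k$ on leg $i$} if it is attached to the $k$th vertex of that leg. Holes attached to the center are called \emph{central}, and they have depth $0$ on every leg.

\begin{lemma}\label{rules}
The set $Z_0$ is empty, and the following hold for ordinary holes.
\begin{enumerate}
\item If $y$ has depth $k$ on leg $i$, then $|y_i|=k+1$ and $|y_j|=1$ for the other two legs $j$.
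\item If $y\neq z$ are on the same leg and $y$ is no deeper than $z$, then $|\hat y\setminus\hat z|=1$.
\item If $y$ and $z$ are non-central and on different legs, then $|\hat y\cap\hat z|=2$.
\item Any two cycles from different sets $Z_i$ lie in $\hat y$ for some ordinary hole $y$.
\item There are $\ell_1+\ell_2+\ell_3-2$ ordinary holes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ have depth $k$ on leg $i$, and let $j$ be another leg. Then $d(y,x_i)=\ell_i-k+1$ and $d(y,x_j)=\ell_j+k+1$. By \eqref{dist},
\[
|\hat y|-2|y_i|=1-k,\qquad |\hat y|-2|y_j|=1+k.
\]
So $|y_j|$ has the same value $t$ for both choices of $j$, and we get $|y_i|=t+k$ and $|y_0|+t=1$.

Suppose $\gamma\in Z_0$. By Lemma~\ref{cross}, some hole $y$ is inside both $\gamma$ and a cycle of $Z_1$. It is ordinary and has $t=0$, so it has depth $k\geq1$ on leg $1$ and $|\hat y|=k+1$. Likewise, some hole $z$ inside $\gamma$ has depth $k'\geq 1$ on leg $2$ and $|\hat z|=k'+1$. Then \eqref{dist} gives $d(y,z)\leq k+k'$, whereas their distance in $T$ is $k+k'+2$. Hence $Z_0$ is empty.

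Thus $t=1$, which gives (1) and $|\hat y|=k+3$. Two holes of depths $k\leq k'$ are at distance $k'-k+2$ if they are on the same leg and $k+k'+2$ otherwise, so \eqref{dist} gives (2) and (3). Item~(4) follows from Lemma~\ref{cross}. Item~(5) holds because there is one more hole than there are cycles.
\end{proof}

\subsection{Determining the graph}
By \eqref{dist}, an ordinary hole $y$ is determined by the triple $(y_1,y_2,y_3)$, which we write without braces around singletons. By (1), the triple shows where $y$ is attached. So the $\ell_i$ and the list of triples determine $\Gamma$.

\begin{proposition}\label{canonical}
If a rational homology ball symplectically fills $(Y,\xi_{can})$, then $\Gamma\in\mathcal{W}\cup\mathcal{N}$.
\end{proposition}

\begin{proof}
The numbers (1)--(5) refer to Lemma~\ref{rules}, and all holes in this proof are ordinary. Let $L_i$ be the set of holes on leg $i$, including the central ones. By (2), any two holes of $L_i$ agree in at least one of the two entries other than the $i$th. If any two members of a set of pairs agree in some entry, then one entry is constant on the whole set. So there is an index $\sigma(i)\neq i$ such that the $\sigma(i)$th entry is constant on $L_i$. If $L_i$ is empty, choose the index and the constant arbitrarily. The map $\sigma$ is either a cyclic permutation or not injective.

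\smallskip
\noindent{\bf Case 1:} ($\sigma$ is cyclic.) After renumbering, the third entry is a constant $\gamma_3$ on $L_1$, the first is $\gamma_1$ on $L_2$, and the second is $\gamma_2$ on $L_3$. The only possible central hole is $(\gamma_1,\gamma_2,\gamma_3)$. Let $s$, $t$, $u$ range over the nonempty sets $Z_1\setminus\{\gamma_1\}$, $Z_2\setminus\{\gamma_2\}$, $Z_3\setminus\{\gamma_3\}$, respectively.

By (4), some hole contains $s$ and $t$, and it cannot be in $L_2$ or $L_3$. So for every $t$ there is a hole $(P,t,\gamma_3)$ in $L_1$. By cyclic symmetry, for every $u$ there is a hole $(\gamma_1,P',u)$ in $L_2$, and for every $s$ there is a hole $(s,\gamma_2,P'')$ in $L_3$. Any hole $(P,t,\gamma_3)$ shares no cycle of $Z_3$ with $(\gamma_1,P',u)$, so (3) forces $\gamma_1\in P$. It shares no cycle of $Z_2$ with $(s,\gamma_2,P'')$, so (3) forces $s\in P$. Thus $P=Z_1$, and by symmetry we have all the holes
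\[
(Z_1,t,\gamma_3),\qquad(\gamma_1,Z_2,u),\qquad(s,\gamma_2,Z_3).
\]
By (5) there is exactly one more. By symmetry we may assume it is in $L_1$, so it has the form $(P,\gamma_2,\gamma_3)$. If $P$ contained some $s$, this hole would share three cycles with $(s,\gamma_2,Z_3)$, contradicting (3). So it is the central hole. Hence $\Gamma=\mathcal{W}_{p,q,r}$, where $(\ell_1,\ell_2,\ell_3)=(q+2,p+2,r+2)$.

\smallskip
\noindent{\bf Case 2:} ($\sigma$ is not injective.) After renumbering, the third entry is a constant $\lambda$ on $L_1$ and a constant $\mu$ on $L_2$, and the second entry is a constant $\tau$ on $L_3$. A hole containing a cycle of $Z_2\setminus\{\tau\}$ lies in $L_1\cup L_2$, so (4) gives $Z_3=\{\lambda,\mu\}$. Therefore $\lambda\neq\mu$, $\ell_3=2$, and there are no central holes.

The holes of $L_3$ are $(u,\tau,Z_3)$ for $u$ in some subset $U\subset Z_1$. Let $S=Z_1\setminus U$. For all $(P,t,\lambda)\in L_1$, $(s,P',\mu)\in L_2$, and $u\in U$, item~(3) says that
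\begin{itemize}
\item[(i)] $s\in P$ and $t\in P'$;
\item[(ii)] exactly one of $u\in P$ and $t=\tau$ holds;
\item[(iii)] exactly one of $s=u$ and $\tau\in P'$ holds.
\end{itemize}
Applying (4) to $t$ and $\lambda$ shows that every $t\in Z_2\setminus\{\tau\}$ is the second entry of a hole in $L_1$. Applying it to $s$ and $\mu$ shows that every $s\in S$ is the first entry of a hole in $L_2$. So by (i), we always have $P\supset S$ and $P'\supset Z_2\setminus\{\tau\}$. By (ii), the set $L_1$ consists of all the holes $(Z_1,t,\lambda)$ with $t\neq\tau$, and possibly
\[
y'=(S,\tau,\lambda).
\]
By (iii), a hole of $L_2$ is either $(s,Z_2,\mu)$ with $s\in S$, or has the form
\[
y''=(s,Z_2\setminus\{\tau\},\mu).
\]
Apart from holes of the forms $y'$ and $y''$, there are at most $|U|+(\ell_2-1)+|S|=\ell_1+\ell_2-1$ holes. This is one fewer than (5) requires, so $y'$ or some $y''$ occurs.

Suppose $y'$ occurs. Then (i) excludes every $y''$, and the count forces all of the holes $(s,Z_2,\mu)$ with $s\in S$ to occur. Since $y'$ is not central, $|S|\geq2$. Hence $\Gamma=\mathcal{N}_{p,q,r}$, where $p=|U|$, $q=|S|-2$, and $r=\ell_2-2$.

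Suppose $y'$ does not occur, so that some $y''$ does. By (4) some hole contains $\tau$ and $\lambda$, and it must lie in $L_3$. So $U$ is nonempty, and (iii) applied to $y''$ gives $U=\{s\}$. The first entry is then also constant on $L_3$, and it equals the first entry of $y''$. Exchange legs $1$ and $2$ and use $s$ in place of $\tau$. The hole $y''$ now plays the role of $y'$, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose a rational homology ball symplectically fills $(Y,\xi)$. Then $\xi$ is tight, so it is isotopic to some $\xi_\rho$ by Theorem~\ref{wu}. Proposition~\ref{inconsistent} shows that $\rho$ is consistent, so $\xi$ is contactomorphic to $\xi_{can}$. Proposition~\ref{canonical} then gives $\Gamma\in\mathcal{W}\cup\mathcal{N}$. Conversely, if $\Gamma\in\mathcal{W}\cup\mathcal{N}$, then the Milnor fiber in Theorem~\ref{exist} is a rational homology ball and a Stein filling of $(Y,\xi_{can})$.
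\end{proof}

\begin{remark}
The ``if'' direction can also be seen in terms of open books. For each graph in $\mathcal{W}\cup\mathcal{N}$, Endo, Mark, and Van Horn-Morris \cite[Section~2]{EMV} use repeated lantern relations to write the monodromy as a product of twists along a basis of $H_1(F;\Q)$.
\end{remark}

\end{document}
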